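\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Sublemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\RCS}{\ensuremath{\mathsf{RCA}_0^*}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\widehat A}
\newcommand{\U}{\mathfrak U}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Atsuji spaces are Lebesgue]{Atsuji spaces are Lebesgue\\
without arithmetical comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in \RCA, and even in the weaker system \RCS, that every Atsuji
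space is Lebesgue and that every perfect Atsuji space is Heine-Borel
compact. This answers the two questions left open by Giusto and Marcone,
who proved both statements in \ACA. It is enough to assume uniform
continuity of the continuous functions into $[0,1]$. We also prove in \RCS\
that these functions all have moduli of uniform continuity if and only if
every sequence of open coverings has a sequence of Lebesgue numbers.
Finally we calibrate Atsuji's structure theorem for spaces which need not
be perfect: over \RCA\ one direction is equivalent to \WKL\ and the other
to \ACA.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics asks which set existence axioms are needed to prove a
given theorem; we refer to \cite{sosoa} for the subject and for the systems
\RCA, \WKL\ and \ACA. The theorem considered here says that a metric space
is \emph{Lebesgue} (every open covering has a Lebesgue number) exactly when
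it is \emph{Atsuji} (every continuous function on it is uniformly
continuous). This and related characterizations go back to Monteiro and
Peixoto \cite{mp} and to Atsuji \cite{ats}; see also \cite{beer}.

Giusto and Marcone \cite{gm} analyzed these notions for complete separable
metric spaces. They proved in \RCA\ that Lebesgue spaces are Atsuji. They
proved in \ACA\ that Atsuji spaces are Lebesgue and that perfect Atsuji
spaces are Heine-Borel compact, and they asked whether \ACA\ is needed for
these two statements \cite[Section 6 and Remark 4.4]{gm}. As far as we know
the bounds have not been lowered since. A uniform version of the Atsuji
property appears in \cite{ns}, in the different setting of higher order
arithmetic.

We show that both statements are provable in \RCA, and that they do not
even need $\Sigma^0_1$ induction. The argument of \cite{gm} uses \ACA\ to
select a sequence of witnesses to the lack of a Lebesgue number, and again
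to turn separably closed sets into closed sets. We instead attach to each
covering one explicit real function, with the property that any $\delta$
which serves for $\varepsilon=1$ in the definition of uniform continuity is
a Lebesgue number.

We then go further in three directions. First, \cite{gm} allows functions
into arbitrary complete separable metric spaces, while Atsuji used real
functions; we show that functions into $[0,1]$ suffice. Second, we prove
the corresponding theorem for moduli of uniform continuity, the form of
uniform continuity most used in \cite{sosoa}. Third, we remove perfectness
from the theorem ``perfect Atsuji spaces are compact''. The general
statement is Atsuji's structure theorem (see \cite{ats,beer}): a space is
Atsuji if and only if its non-isolated points form a compact set and the
complement of each $\varepsilon$-neighborhood of this set is uniformly
discrete. We call a witness to these two conditions a \emph{core}.

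The table collects the results. Its equivalences are over \RCA\ unless
another base is named.

\begin{center}\small
\begin{tabular}{l|l|l|c}
statement & in \cite{gm} & here & theorem\\ \hline
Atsuji $\Rightarrow$ Lebesgue & provable in \ACA & provable in \RCS &
 \ref{main}\\
perfect Atsuji $\Rightarrow$ Heine-Borel & provable in \ACA &
 provable in \RCS & \ref{HB}\\
moduli $\Rightarrow$ strongly Lebesgue & & provable in \RCS & \ref{moduli}\\
core $\Rightarrow$ Atsuji & compact case: $\equiv\WKL$ & $\equiv\WKL$ &
 \ref{core-wkl}\\
Atsuji $\Rightarrow$ core & perfect case: & $\equiv\ACA$ & \ref{core-aca}\\
 & $\equiv\ACA$ over \WKL & &
\end{tabular}
\end{center}

Section \ref{coding} fixes the coding. Sections \ref{ats-leb} and
\ref{ats-comp} answer the two questions. Section \ref{sec-moduli} deals
with moduli and section \ref{sec-core} with the structure theorem.

The system \RCS\ of Simpson and Smith \cite{ss} is obtained from \RCA\ by
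adding exponentiation to the language and restricting induction to bounded
formulas. It proves $\Sigma^0_1$ bounding, and it supports the following
three operations.
\begin{itemize}
\item \emph{Search.} If $\varphi$ is $\Sigma^0_1$ and $\forall n\,\exists
m\,\varphi(n,m)$, there is a function $g$ with $\forall
n\,\varphi(n,g(n))$.
\item \emph{Bounding.} Finitely many true $\Sigma^0_1$ statements have a
common bound on their witnesses. Thus bounded quantifiers preserve
$\Sigma^0_1$ formulas, and finitely many positive reals have a positive
rational lower bound.
\item \emph{Binary recursion.} A sequence with two possible values can be
defined by computing each term, through a given function, from the earlier
terms.
\end{itemize}
Finite sums and maxima of reals are handled with rational approximations of
a fixed precision, so they need only bounded induction. Adding $\Sigma^0_1$
comprehension to \RCS\ gives \ACA. A reader interested only in \RCA\ may
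ignore the star. Each statement is labelled with the system in which it is
proved, and results of \cite{gm} are numbered as in the arXiv version.

\section{Coding spaces and functions}\label{coding}

We use the codes of \cite{gm,sosoa}. A \emph{space} is a complete separable
metric space $\A$, given by a nonempty set $A\subseteq\N$ and a
pseudometric $d$ on $A$. Its points are rapidly converging sequences from
$A$, and points at distance $0$ are equal. We fix an enumeration
$\seq{a_i:i\in\N}$ of $A$, possibly with repetitions.

An open set is given by an enumeration of balls $B(a,r)$ with $a\in A$ and
$r\in\Q^+$. Thus the union of the balls satisfying a $\Sigma^0_1$ condition
is an open set. As in \cite{sosoa} we allow the empty set; this is
harmless, since a covering is refined by the list of its balls. A
\emph{covering} is a sequence $\U=\seq{U_m:m\in\N}$ of open sets such that
every point belongs to some $U_m$.

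\begin{definition}[\RCS]
A real $\lambda>0$ is a \emph{Lebesgue number} for $\U$ if every ball
$B(x,\lambda)$ is contained in some $U_m$. The space $\A$ is
\begin{itemize}
\item \emph{Lebesgue} if every covering has a Lebesgue number;
\item \emph{Atsuji} if every continuous function from $\A$ to any space is
uniformly continuous, in the $\varepsilon$-$\delta$ sense with no modulus
required;
\item \emph{Heine-Borel compact} if every covering has a finite subcovering;
\item \emph{totally bounded} if for each $n$ it has a finite $2^{-n}$-net,
that is, a finite sequence of points such that every point is at distance
less than $2^{-n}$ from one of them;
\item \emph{compact} if there is a sequence whose $n$-th term is a finite
$2^{-n}$-net.
\end{itemize}
A point $x$ is \emph{$\delta$-isolated} if $B(x,\delta)=\{x\}$, and
\emph{isolated} if this holds for some $\delta>0$. The space is
\emph{perfect} if no point is isolated.
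\end{definition}

A code for a continuous function is a $\Sigma^0_1$ relation
$(a,r)\Phi(b,s)$, meaning that $B(a,r)$ is mapped into the ball of center
$b$ and radius $s$. It is subject to three coherence conditions and a
totality condition \cite[Definition 2.9]{gm}. Values of the function are
found by search, and preimages of balls are open, uniformly. All our
functions get their codes from the next lemma.

\begin{lemma}[\RCS]\label{extend}
Let $\seq{F(a):a\in A}$ be a sequence of reals and $\psi(a,r,K)$ a
$\Sigma^0_1$ formula. Suppose that:
\begin{enumerate}
\item $\psi(a,r,K)$ implies $|F(a)-F(b)|\le 2^{-K}$ for all $b\in A\cap
B(a,r)$;
\item for all $x\in\A$ and $K$ there is a ball $B(a,r)\ni x$ with
$\psi(a,r,K)$.
\end{enumerate}
Then $F$ extends to a continuous function $\A\to\R$.
\end{lemma}
\begin{proof}
Let $(a,r)\Phi(b,s)$ hold if there are $a',r',K$ with $\psi(a',r',K)$,
$d(a,a')+r<r'$ and $|F(a')-b|+2^{-K}<s$. This relation is $\Sigma^0_1$, and
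it is preserved when the first ball shrinks or the second grows. By (1) it
implies $|F(a)-b|<s$. This gives the remaining coherence condition and
shows that the coded function agrees with $F$ on $A$. Totality follows from
(2).
\end{proof}

In particular a Lipschitz function on $A$ extends to $\A$. So does a
quotient of two Lipschitz functions whose denominator is positive at every
point of $\A$. These constructions are uniform in parameters.

\section{Atsuji and Lebesgue}\label{ats-leb}

Suprema of cone-shaped functions are a standard tool in this area; see
\cite[Section II.7]{sosoa} and \cite[Lemma 5.1]{gm}. We make the heights of
the cones decrease so fast that the approximate value of the supremum can
identify the cone responsible for it.

\begin{lemma}[\RCS]\label{gauge}
From a covering $\U$ of $\A$ one can construct, uniformly, a $1$-Lipschitz
function $H:\A\to(0,1]$ with the following properties.
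\begin{enumerate}
\item For every $x$ there is $m$ such that $B(x,H(x))\subseteq U_m$ and
$H(x)<2^{-m}$.
\item If $\delta>0$, and $H(a)\le 2H(b)$ for all $a,b\in A$ with
$d(a,b)<\delta$, then $\delta$ is a Lebesgue number for $\U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the triples $(m,c,r)\in\N\times A\times\Q^+$ such that $r\le
2^{-m-1}$ and $d(c,a)+3r<q$ for some ball $B(a,q)$ in the code of $U_m$.
This condition is $\Sigma^0_1$, so we can list these triples, with
repetitions, as $\seq{(m_n,c_n,r_n):n\in\N}$. The balls $B(c_n,r_n)$ cover
$\A$, and $B(c_n,3r_n)\subseteq U_{m_n}$. Put
\[
w_n=8^{-n}\min_{j\le n}r_j,\qquad
g_n(x)=w_n\max\Bigl(0,\,1-\frac{d(x,c_n)}{r_n}\Bigr),\qquad
H(x)=\sup_n g_n(x).
\]
The supremum exists because $0\le g_n\le 8^{-n}$. Each $g_n$ is
$1$-Lipschitz, hence so is $H$, and $0<H\le 1$. Say that $n$ \emph{fits}
$x$ if $H(x)<2g_n(x)$. Every point is fitted by some $n$, and if $n$ fits
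$x$ then $d(x,c_n)<r_n$ and $H(x)<2w_n$.

(1) If $n$ fits $x$, then $H(x)<2r_n\le 2^{-m_n}$ and
$B(x,H(x))\subseteq B(c_n,3r_n)\subseteq U_{m_n}$.

(2) By continuity, $H(x)\le 2H(y)$ for all points $x,y$ with
$d(x,y)<\delta$. Fix $x$. If some $y\in B(x,\delta)$ is fitted by an $n$
with $r_n\ge\delta$, then $B(x,\delta)\subseteq B(c_n,3r_n)\subseteq
U_{m_n}$ and we are done.

Suppose there is no such $y$, and let $n$ fit $x$. Take any $y\in
B(x,\delta)$ and let $n'$ fit $y$. Since $d(x,c_n)<r_n<\delta$, we have
\[
w_n=g_n(c_n)\le H(c_n)\le 2H(x)\le 4H(y)<8w_{n'}.
\]
Symmetrically $w_{n'}<8w_n$. As $w_j\ge 8w_{j'}$ whenever $j<j'$, it
follows that $n'=n$, so $y\in B(c_n,r_n)$. Hence $B(x,\delta)\subseteq
U_{m_n}$.
\end{proof}

We call $H$ the \emph{gauge} of $\U$. The following theorem already answers
the first question of Giusto and Marcone.

\begin{theorem}[\RCS]\label{one}
From a covering $\U$ of $\A$ one can construct, uniformly, a continuous
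$f:\A\to\R$ such that every $\delta>0$ satisfying
\[
\forall x,y\in\A\ \bigl(d(x,y)<\delta\rightarrow |f(x)-f(y)|<1\bigr)
\]
is a Lebesgue number for $\U$.
\end{theorem}
\begin{proof}
Let $f=1/H$, so that $f\ge 1$. If $|f(x)-f(y)|<1$ then $f(y)<2f(x)$, that
is, $H(x)<2H(y)$. Apply lemma \ref{gauge}(2).
\end{proof}

The function just used may be unbounded. A second argument shows that
bounded functions suffice, and also locates the isolated points.

\begin{theorem}[\RCS]\label{main}
For every space $\A$ the following are equivalent:
\begin{enumerate}
\item $\A$ is Lebesgue.
\item $\A$ is Atsuji.
\item Every continuous $f:\A\to\R$ is uniformly continuous.
\item Every continuous $f:\A\to[0,1]$ is uniformly continuous.
\item Every covering of $\A$ by two open sets has a Lebesgue number.
\item For every covering $\U$ of $\A$ there is $k$ such that every point
outside $\bigcup_{m<k}U_m$ is $2^{-k}$-isolated.
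\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. As in \cite[Theorem 6.1]{gm}, given $f:\A\to\widehat
B$ and $\varepsilon>0$, take a Lebesgue number for the covering by the sets
$f^{-1}(B(b,\varepsilon/2))$, $b\in B$.

$(2)\Rightarrow(3)\Rightarrow(4)$ is immediate.

$(4)\Rightarrow(5)$. Let $V_0\cup V_1=\A$. Let $u_i(x)$ be the supremum of
$0$ and the numbers $\min(2^{-t},r-d(x,a))$, where $B(a,r)$ is enumerated
into $V_i$ at step $t$. Then $u_i$ is $1$-Lipschitz and positive exactly on
$V_i$. Apply (4) to $f=u_0/(u_0+u_1)$ with $\varepsilon=1/2$, obtaining
$\delta$. If $f(x)\ge 1/2$ then $f>0$ on $B(x,\delta)$, so this ball lies
in $V_0$. Otherwise $f<1$ on the ball, so it lies in $V_1$.

$(5)\Rightarrow(6)$. Suppose (6) fails for $\U$, and let $H$ be its gauge.
For each $n$ there are points $x\notin\bigcup_{m\le n}U_m$ and $y$ with
$0<d(x,y)<2^{-n-1}$. Lemma \ref{gauge}(1) gives $H(x)<2^{-n-1}$, and hence
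$H(y)<2^{-n}$. Approximating $x$ and $y$, we see that there are
$b^0_n,b^1_n\in A$ and $\ell_n\in\N$ with
\[
0<d(b^0_n,b^1_n)<2^{-n},\qquad 2^{-\ell_n}<H(b^i_n)<2^{-n}\quad(i<2).
\]
These conditions are $\Sigma^0_1$, so search yields sequences of such
objects.

By binary recursion put $n\in S$ if and only if $n\ge\ell_m$ for all $m<n$
in $S$. The set $S$ is unbounded: if $S\subseteq[0,N)$, any $n\ge N$ above
$\ell_0,\dots,\ell_{N-1}$ would enter $S$. For $m<n$ in $S$ and $i,j<2$ we
have $H(b^i_n)<2^{-\ell_m}<H(b^j_m)$. So the points $b^i_n$ with $n\in S$
and $i<2$ are pairwise distinct.

Let $V_i$ be the union of the balls $B(c,r)$ for which there is $N$ such
that
\[
H(c)>r+2^{-N}\quad\text{and}\quad d(c,b^i_n)>r\text{ for all }n<N
\text{ in }S.
\]
Such a ball contains no $b^i_n$ with $n\in S$: for $n<N$ this is explicit,
and for $n\ge N$ it holds because $H>2^{-N}$ on the ball. Conversely,
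suppose $x\ne b^i_n$ for all $n\in S$. Choose $N$ with $H(x)>2^{-N}$. By
bounding, the distances $d(x,b^i_n)$ for $n<N$ in $S$ have a positive lower
bound, so a small enough ball containing $x$ puts $x$ into $V_i$.

It follows that $V_0\cup V_1=\A$. For $n\in S$ the ball $B(b^0_n,2^{-n})$
contains $b^0_n\notin V_0$ and $b^1_n\notin V_1$. Since $S$ is unbounded,
(5) fails.

$(6)\Rightarrow(1)$. Let $H$ be the gauge of $\U$. Apply (6) to the
covering whose $m$-th member is $\{x:H(x)>2^{-m}\}$. We obtain $k$ such
that each point $x$ either satisfies $H(x)>2^{-k}$ or is $2^{-k}$-isolated.
In both cases $B(x,2^{-k})$ lies in a member of $\U$, in the first by lemma
\ref{gauge}(1).
\end{proof}

\section{Atsuji and compact}\label{ats-comp}

Condition (6) of theorem \ref{main} settles the second question of Giusto
and Marcone. It also shows what replaces perfectness in general.

\begin{theorem}[\RCS]\label{HB}
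A space is Heine-Borel compact if and only if it is Atsuji and totally
bounded. A perfect space is Heine-Borel compact if and only if it is
Atsuji.
\end{theorem}
\begin{proof}
A Heine-Borel compact space satisfies condition (6), so it is Atsuji.
Covering it by the balls $B(a_i,2^{-n})$ shows that it is totally bounded.

Now let $\A$ be Atsuji, let $\U$ be a covering, and take $k$ as in (6). If
$\A$ is perfect, no point lies outside $\bigcup_{m<k}U_m$. If $\A$ is
totally bounded, fix a finite $2^{-k}$-net. A point outside
$\bigcup_{m<k}U_m$ is $2^{-k}$-isolated, so it equals a point of the net.
By bounding, finitely many members of $\U$ cover the net.
\end{proof}

\section{Moduli of uniform continuity}\label{sec-moduli}

\begin{definition}[\RCS]
A \emph{modulus} for a continuous function $f$ is a sequence
$\seq{\delta_k:k\in\N}$ of positive rationals such that $d(x,y)<\delta_k$
implies $d(f(x),f(y))<2^{-k}$. A space is \emph{strongly Lebesgue} if for
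every sequence $\seq{\U_k:k\in\N}$ of coverings there is a sequence
$\seq{\lambda_k:k\in\N}$ of positive rationals such that each $\lambda_k$
is a Lebesgue number for $\U_k$.
\end{definition}

We want to read Lebesgue numbers for infinitely many coverings from the
modulus of one bounded function. The proof splits according to whether
$\Sigma^0_1$ comprehension holds. Arguments which exploit the failure of an
axiom occur, for other problems, in \cite{shafer} and \cite{sanders}. When
comprehension holds the task is easy.

\begin{lemma}[\ACA]\label{aca-strong}
Every Atsuji space is strongly Lebesgue.
\end{lemma}
\begin{proof}
Let $H_k$ be the gauge of $\U_k$. By the proof of theorem \ref{one}, for
each $k$ there is $s$ such that $\delta=2^{-s}$ satisfies the hypothesis of
lemma \ref{gauge}(2) for $H_k$. That hypothesis is arithmetical, so we can
take the least such $s$ as a function of $k$.
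\end{proof}

When comprehension fails there is a Specker sequence \cite{specker}.

\begin{lemma}[\RCS]\label{specker}
If $\Sigma^0_1$ comprehension fails, there is a strictly increasing
sequence of rationals $\theta_i\in[1/2,1)$ such that no function $\sigma$
satisfies $\forall n\,\forall j\,(\theta_j-\theta_{\sigma(n)}<2^{-n})$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a bounded formula such that $\{n:\exists
m\,\varphi(n,m)\}$ does not exist, and put
\[
\theta_i=\tfrac34-2^{-i-2}+\sum\{2^{-n-3}: n<i\land\exists
m<i\ \varphi(n,m)\}.
\]
Given $\sigma$ as in the statement, $\exists m\,\varphi(n,m)$ would be
equivalent to $\exists m<\sigma(n+3)\,\varphi(n,m)$, and the set would
exist.
\end{proof}

We use this sequence to build a net greedily, with radii that grow in time.
The usual obstacle for such a construction is a point lying exactly on the
boundary of the region already covered. Here such a point would compute the
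limit of the $\theta_i$, so there is none.

\begin{lemma}[\RCS]\label{net}
Let $\seq{\theta_i}$ be as in lemma \ref{specker}. Let $H:\A\to(0,1]$ be
$1$-Lipschitz, and let $\seq{r_i}$ be rationals with $3r_i<H(a_i)<6r_i$.
One can construct, uniformly, a set $P\subseteq\N$ such that:
\begin{enumerate}
\item if $p<i$ are both in $P$, then $d(a_p,a_i)>\theta_ir_p$;
\item if $i\in P$ and $l<i$, then $d(a_l,a_i)>0$;
\item for every $x\in\A$ there are $p\in P$ and $j$ with
$d(x,a_p)<\theta_jr_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p<i$ at least one of the $\Sigma^0_1$ statements
\[
d(a_p,a_i)<\theta_{i+1}r_p,\qquad d(a_p,a_i)>\theta_ir_p
\]
is true. Select a true one by search, and say that $p$ \emph{blocks} $i$ if
the first is selected. By binary recursion put $i\in P$ if and only if no
$p<i$ in $P$ blocks $i$. Then (1) holds.

(2) If $l\in P$, use (1). Otherwise some $p<l$ in $P$ blocks $l$, and
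\[
d(a_p,a_l)<\theta_{l+1}r_p\le\theta_ir_p<d(a_p,a_i).
\]

(3) Suppose $x$ is a counterexample and let $h=H(x)$. Take any $i$ such
that $\eta=d(x,a_i)<h/20$. Then $\theta_0r_i>H(a_i)/12>19h/240>\eta$, so
$i\notin P$. Let $p\in P$ block $i$. We have
\[
h\le H(a_p)+d(x,a_p)<6r_p+r_p+h/20,
\]
whence $r_p>h/8$. Moreover, for every $j$,
\[
\theta_jr_p\le d(x,a_p)<\theta_{i+1}r_p+\eta,
\]
so $\theta_j-\theta_{i+1}\le 8\eta/h$. Now for each $n$ search for $i$ with
$d(x,a_i)<2^{-n}h/20$, and set $\sigma(n)=i+1$. This function contradicts
the choice of $\seq{\theta_i}$.
\end{proof}

\begin{theorem}[\RCS]\label{moduli}
For every space $\A$ the following are equivalent:
\begin{enumerate}
\item $\A$ is strongly Lebesgue.
\item Every continuous function from $\A$ to any space has a modulus.
\item Every continuous $f:\A\to[0,1]$ has a modulus.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Given $f:\A\to\widehat B$, let $\U_k$ consist of the
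sets $f^{-1}(B(b,2^{-k-1}))$, $b\in B$. A sequence of Lebesgue numbers is a
modulus for $f$.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. By theorem \ref{main}, $\A$ is Atsuji. If $\Sigma^0_1$
comprehension holds we are done by lemma \ref{aca-strong}. Assume that it
fails, and fix $\seq{\theta_i}$ as in lemma \ref{specker}.

Let $H_k$ be the gauge of $\U_k$. Choose rationals $r_{k,i}$ with
$3r_{k,i}<H_k(a_i)<6r_{k,i}$, and let $P_k$ be given by lemma \ref{net}.
Each ball $B(a_i,3r_{k,i})$ lies in a member of $\U_k$. We will construct
one bounded function whose modulus gives, for every $k$, a lower bound on
the distances between the points indexed by $P_k$.

Call $i$ \emph{active} if $i\in P_k$ for some $k<i$, and call the least
such $k$ its \emph{level} $k(i)$. For active $i$, lemma \ref{net}(2) and
bounding allow us to search for $\rho_i\in\Q^+$ and $i^*<i$ such that
\[
\rho_i\le\min(2^{-i},\,r_{k(i),i}/4)
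\]
and, for all $l<i$,
\[
2\rho_i<d(a_l,a_i),\qquad d(a_{i^*},a_i)<2d(a_l,a_i).
\]
Define
\[
\beta_i(x)=2^{-k(i)}\max\Bigl(0,\,1-\frac{d(x,a_i)}{\rho_i}\Bigr)
\]
for active $i$, and $\beta_i=0$ for the other $i$. Then $\beta_i(a_l)=0$
for all $l<i$. If $p<i$ are active and have the same level $k$, then
$2\rho_p\le r_{k,p}/2<d(a_p,a_i)$ and $2\rho_i<d(a_p,a_i)$. So at any point
at most one $\beta_i$ of each level is nonzero.

Choose signs $e_i=\pm1$ by binary recursion. For inactive $i$ let $e_i=1$.
For active $i$ compute a rational $q$ within $2^{-k(i)-1}$ of
\[
\Delta_i=\sum_{l<i}e_l\bigl(\beta_l(a_i)-\beta_l(a_{i^*})\bigr),
\]
and let $e_i=1$ if $q\ge0$ and $e_i=-1$ otherwise. Put
\[
F(a_j)=\sum_{i\le j}e_i\beta_i(a_j).
\]
The omitted terms vanish at $a_j$, so $F$ is well defined on $A$. Summing
by levels gives $|F|\le2$. For active $i$ the choice of $e_i$ gives
\begin{equation}\label{jump}
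|F(a_i)-F(a_{i^*})|=|e_i2^{-k(i)}+\Delta_i|\ge2^{-k(i)-1}.
\end{equation}

\begin{sublemma}
$F$ extends to a continuous function $\A\to[-2,2]$.
\end{sublemma}
\begin{proof}
Let $F_N=\sum_{i<N}e_i\beta_i$. It is Lipschitz with constant
$\Lambda_N=\sum 1/\rho_i$, the sum being over the active $i<N$. Let
$\psi(a,r,K)$ say that there is $N$ such that $r\Lambda_N<2^{-K-2}$ and
\begin{equation}\label{cert}
\forall k\le K+2\ \ \exists p<N\ \bigl(p\in P_k\land
d(a,a_p)+r+2^{-N}<\theta_Nr_{k,p}\bigr).
\end{equation}
This formula is $\Sigma^0_1$. We check the hypotheses of lemma
\ref{extend}.

Suppose $N$ witnesses $\psi(a,r,K)$. Let $i\ge N$ be active of level $k\le
K+2$, and take $p$ from (\ref{cert}). Lemma \ref{net}(1) gives
$d(a_p,a_i)>\theta_Nr_{k,p}$, so $d(a,a_i)>r+2^{-N}\ge r+\rho_i$. Thus
$\beta_i$ vanishes on $B(a,r)$. The levels above $K+2$ contribute at most
$2^{-K-2}$ in total, so $|F-F_N|\le2^{-K-2}$ on $A\cap B(a,r)$. Hence
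$|F(a)-F(b)|\le3\cdot2^{-K-2}$ for every $b\in A\cap B(a,r)$.

Now let $x$ and $K$ be given. By lemma \ref{net}(3), for each $k\le K+2$
there are $N$ and $p<N$ in $P_k$ with $d(x,a_p)+2^{-N}<\theta_Nr_{k,p}$.
This persists when $N$ grows, so by bounding one $N$ works for all these
$k$. By bounding again, this $N$ witnesses $\psi(a,r,K)$ for every small
enough ball $B(a,r)$ containing $x$.
\end{proof}

Applying (3) to $(F+2)/4$, we get a sequence $\seq{\delta_k}$ of positive
rationals such that $d(x,y)<\delta_k$ implies $|F(x)-F(y)|<2^{-k-1}$. Put
\[
\lambda_k=\tfrac16\min(\delta_k,r_{k,0},\dots,r_{k,k}).
\]
We claim that $d(a_p,a_i)>3\lambda_k$ whenever $p<i$ are in $P_k$. If $i\le
k$ this follows from lemma \ref{net}(1). If $i>k$, then $i$ is active and
$k(i)\le k$, so (\ref{jump}) gives $d(a_{i^*},a_i)\ge\delta_k$. The choice
of $i^*$ then gives $d(a_p,a_i)>\delta_k/2$, which proves the claim.

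It remains to see that $\lambda_k$ is a Lebesgue number for $\U_k$. By
lemma \ref{net}(3) the balls $B(a_p,r_{k,p})$, $p\in P_k$, cover $\A$. Fix
$x$. If $B(x,\lambda_k)$ meets one of these balls with
$r_{k,p}\ge\lambda_k$, then it lies in $B(a_p,3r_{k,p})$. Otherwise take
$p\in P_k$ with $x\in B(a_p,r_{k,p})$. If $y\in B(x,\lambda_k)$ lies in
$B(a_{p'},r_{k,p'})$ with $p'\in P_k$, then $d(a_p,a_{p'})<3\lambda_k$, so
$p'=p$ by the claim. Hence $B(x,\lambda_k)\subseteq B(a_p,r_{k,p})$. In
both cases $B(x,\lambda_k)$ lies in a member of $\U_k$.
\end{proof}

\begin{remark}
Unlike theorem \ref{one}, the implication $(3)\Rightarrow(1)$ is proved by
cases, and we do not claim that it has a uniform proof.
\end{remark}

Over \WKL, the statement that perfect Atsuji spaces are compact is
equivalent to \ACA\ \cite[Theorem 4.3]{gm}. The next theorem shows that
\ACA\ is used there only to produce moduli. Its first half is a uniform
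version of the punctured ball argument of \cite[Theorem 5.4]{gm}.

\begin{theorem}[\RCS]
For a perfect space $\A$ the following are equivalent:
\begin{enumerate}
\item Every continuous $f:\A\to[0,1]$ has a modulus.
\item $\A$ is compact and Atsuji.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. By theorem \ref{moduli}, $\A$ is Atsuji and strongly
Lebesgue. Since $\A$ is perfect, for each $k$ the open sets
\[
V^k_{i,j}=\{x: d(x,a_i)<2^{-k}\land 0<d(x,a_j)<2^{-i}\}\qquad(i,j\in\N)
\]
form a covering. Let $\seq{\lambda_k}$ be a sequence of Lebesgue numbers
for these coverings. If $B(x,\lambda_k)\subseteq V^k_{i,j}$, then
$a_j\notin B(x,\lambda_k)$, so $\lambda_k\le d(x,a_j)<2^{-i}$. Thus the
$a_i$ with $2^{-i}>\lambda_k$ form a finite $2^{-k}$-net, uniformly in $k$.

$(2)\Rightarrow(1)$. Let $H_k$ be the gauges of a sequence of coverings. By
theorem \ref{HB} the space is Heine-Borel compact, so each $H_k$ has a
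positive lower bound. Search for $n=n(k)$ such that $H_k>2^{-n+1}$ at all
points of the given $2^{-n}$-net. Then $H_k>2^{-n}$ everywhere, and
$2^{-n}$ is a Lebesgue number by lemma \ref{gauge}(1). Apply theorem
\ref{moduli}.
\end{proof}

\section{Atsuji spaces with isolated points}\label{sec-core}

We now formalize Atsuji's structure theorem, in a way that does not
presuppose a code for the set of non-isolated points.

\begin{definition}[\RCA]
A \emph{core} for $\A$ is a sequence $\seq{(Z_n,\delta_n):n\in\N}$, where
$Z_n$ is a finite, possibly empty, sequence of non-isolated points and
$\delta_n\in\Q^+$, such that every point which is not $\delta_n$-isolated
is at distance less than $2^{-n}$ from a point of $Z_n$.
\end{definition}

The $Z_n$ are nets for the non-isolated points, and the $\delta_n$ witness
uniform discreteness away from them. A perfect space has a core if and only
if it is compact.

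We use two results recorded in \cite[Theorems 3.4 and 4.1]{gm}. First,
\WKL\ proves that a continuous real function on a compact space attains its
minimum. Second, over \RCA\ the statement that $[0,1]$ is Atsuji implies
\WKL. We also use that, over \RCA, \ACA\ is equivalent to the existence of
the range of every one-to-one function $\N\to\N$ \cite[Lemma
III.1.3]{sosoa}.

\begin{theorem}[\RCA]\label{core-wkl}
The following are equivalent:
\begin{enumerate}
\item \WKL.
\item Every space which has a core is Atsuji.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\U$ be a covering with gauge $H$. If some $Z_n$
is empty, then $\delta_n$ is a Lebesgue number. Otherwise the points of all
the $Z_n$, with the metric of $\A$, code a space $Z$ which embeds
isometrically in $\A$. These points are non-isolated in $\A$, so $Z_{n+1}$
is a $2^{-n}$-net for $Z$, and $Z$ is compact. Hence $H$ has a positive
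minimum on $Z$; choose $n$ such that it is at least $2^{-n+1}$. Every point
of $\A$ is then $\delta_n$-isolated or satisfies $H>2^{-n}$. By lemma
\ref{gauge}(1), $\min(\delta_n,2^{-n})$ is a Lebesgue number. So $\A$ is
Lebesgue, and therefore Atsuji.

$(2)\Rightarrow(1)$. The interval $[0,1]$ is perfect and compact, so it has
a core.
\end{proof}

For the other direction we need a counterexample. Dorais \cite{dorais} used
Dekker's deficiency set \cite{dekker} to obtain, when \ACA\ fails, an
infinite discrete countable topological space which is compact. The next
lemma draws on the same idea to produce a complete metric space.

\begin{lemma}[\RCA]\label{discrete}
If \ACA\ fails, there is a Heine-Borel compact space in which every point
is isolated, but there is no $\delta>0$ such that every point is
$\delta$-isolated.
\end{lemma}
\begin{proof}
Let $f:\N\to\N$ be a one-to-one function whose range does not exist. Call
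$t$ \emph{true} if $f(u)>f(t)$ for all $u>t$. There are arbitrarily large
true numbers, because $f$ attains a least value on each interval
$[n,\infty)$. Put
\[
x_s=\{t\le s:\forall u\,(t<u\le s\rightarrow f(u)>f(t))\}.
\]
Since $\max x_s=s$, these sets are distinct. Directly from the definitions:
\begin{equation}\label{true}
\text{if $t$ is true and $s\ge t$, then $x_s\cap[0,t]$ is the set of true
numbers $\le t$.}
\end{equation}
Let $\A$ be the completion of $\seq{x_s:s\in\N}$ under the Cantor metric,
in which two sets are at distance $2^{-n}$ if they first differ at $n$. Its
points can be identified with certain subsets of $\N$. If $t$ is true then
$0<d(x_t,x_{t+1})<2^{-t}$, so no single $\delta$ isolates all points.

Suppose $x\in\A$ is not isolated. The $x_s$ with $s<N$ are at mutual
distance at least $2^{-N+1}$, so every ball around $x$ contains $x_s$ for
arbitrarily large $s$. By (\ref{true}), $x$ is the set of true numbers.
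Given $j$, search for $t\in x$ with $f(t)\ge j$. Then $j$ is a value of $f$
if and only if $\exists u\le t\,(f(u)=j)$. So the range of $f$ exists, a
contradiction. Hence every point is isolated, and so equals some $x_s$.

Let $\U$ be a covering. Search for $\ell(t)>t$ and $m(t)$ such that
$B(x_t,2^{-\ell(t)})$ is formally included in a ball of $U_{m(t)}$. We
claim that for some true $t$ the interval $(t,\ell(t)]$ contains no true
number. Suppose not. Let $n_0$ be true and let $n_{j+1}=\max_{t\le
n_j}\ell(t)$. Since $f$ increases along the true numbers, $\Pi^0_1$
induction shows that for each $j$ there is a true $t\le n_j$ with $f(t)\ge
j$. Then $f(u)>j$ for all $u>n_j$, and again the range of $f$ exists.

Take $t$ as in the claim and a true $t'>\ell(t)$. By (\ref{true}), every
$x_s$ with $s\ge t'$ agrees with $x_t$ on $[0,\ell(t)]$, so it belongs to
$U_{m(t)}$. Thus the sets $U_{m(s)}$ with $s<t'$ cover $\A$.
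\end{proof}

\begin{theorem}[\RCA]\label{core-aca}
The following are equivalent:
\begin{enumerate}
\item \ACA.
\item Every Atsuji space has a core.
\item If every point of an Atsuji space is isolated, there is $\delta>0$
such that every point is $\delta$-isolated.
\item Every Atsuji space is strongly Lebesgue.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\A$ be Atsuji. Not being $\delta$-isolated is an
open condition on points, and it is arithmetical for elements of $A$. Let
$D$ be the set of pairs $(a,r)\in A\times\Q^+$ such that, for every $n$,
the ball $B(a,r)$ contains an element of $A$ which is not
$2^{-n}$-isolated. If $B(a,r)$ contains a non-isolated point, then
$(a,r)\in D$.

Fix $r\in\Q^+$. The balls $B(a,r)$ with $(a,r)\in D$, together with the
balls $B(a,q)$ such that $a$ is $q$-isolated, form a covering. Apply
theorem \ref{main}(6) to it, and let $\delta\in\Q^+$ be below $2^{-k}$ and
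below the finitely many radii $q$ involved. We obtain:
\begin{quote}
$(*)_r$\quad there are a finite $E\subseteq A$ and $\delta\in\Q^+$ such
that $(a,r)\in D$ for all $a\in E$, and every element of $A$ which is not
$\delta$-isolated lies in $\bigcup_{a\in E}B(a,r)$.
\end{quote}

If $(a,r)\in D$, then $(*)_{r/2}$ yields $a'$ with $(a',r/2)\in D$ and
$d(a,a')<3r/2$. Iterating, and always taking the least $a'$, we get a
sequence $a=a^0,a^1,\dots$ with $(a^j,2^{-j}r)\in D$. It converges to a
point $z(a,r)$, obtained uniformly in $(a,r)$, with
$d(a^j,z(a,r))\le3\cdot2^{-j}r$. Every ball around $z(a,r)$ includes some
$B(a^j,2^{-j}r)$, and hence contains two distinct points. So $z(a,r)$ is
not isolated.

The condition on $(E,\delta)$ in $(*)_r$ is arithmetical. Let
$(E_n,\delta_n)$ be the least witness for $r_n=2^{-n-3}$, and let
$Z_n=\seq{z(a,r_n):a\in E_n}$. Suppose $x$ is not $\delta_n$-isolated.
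Neither are the elements of $A$ close enough to $x$, so $d(x,a)<2r_n$ for
some $a\in E_n$. Then $d(x,z(a,r_n))<5r_n<2^{-n}$. Thus
$\seq{(Z_n,\delta_n):n\in\N}$ is a core.

$(2)\Rightarrow(3)$. In such a space $Z_0$ is empty, so $\delta_0$ works.

$(3)\Rightarrow(1)$ follows from lemma \ref{discrete} and theorem \ref{HB}.

$(1)\Rightarrow(4)$ is lemma \ref{aca-strong}.

$(4)\Rightarrow(1)$. Let $f:\N\to\N$ be one-to-one. Let $\A$ be the
completion of the sequence of reals consisting of $0$ and the numbers
\[
u_s=2^{-f(s)},\qquad v_s=2^{-f(s)}(1+2^{-s-1})\qquad(s\in\N).
\]
Each neighborhood of $0$ contains all but finitely many of these numbers.
So $\A$ has no other points, and it is Heine-Borel compact, hence Atsuji.
Both $u_s$ and $v_s$ are $2^{-f(s)-s-2}$-isolated. We can therefore form
the covering $\U_j$ consisting of $B(0,2^{-j})$ and all the singletons
$\{u_s\}$, $\{v_s\}$. Let $\seq{\lambda_j}$ be given by (4). If $f(s)=j$,
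the only member of $\U_j$ containing $u_s$ is $\{u_s\}$, so $\lambda_j\le
v_s-u_s<2^{-s}$. This bounds $s$ in terms of $\lambda_j$, and so the range
of $f$ exists.
\end{proof}

\begin{remark}
Restricted to perfect spaces, statement (2) is that of \cite[Theorem
4.3]{gm}. That restriction does not imply \ACA\ over \RCA\ \cite[Theorem
4.6]{gm}, because it holds vacuously when \WKL\ fails. Allowing isolated
points is what makes the reversal possible over \RCA.
\end{remark}

\end{document}
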